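\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\title{On three-manifolds dominated by products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick and Neofytidis showed that a closed oriented three-manifold receives a map of non-zero degree from a product
exactly when one of its finite coverings is a product or a connected sum of copies of $S^2\times S^1$. We give a short proof
that uses no Seifert fibrations. The Seifert fiber space theorem and the analysis of Euler numbers in the original
argument are replaced by one cup product computation, followed by Stallings's fibration theorem.
\end{abstract}

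\maketitle

\section{Introduction}\label{s:intro}

A manifold $M$ is said to dominate a manifold $N$ of the same dimension if some map $M\longrightarrow N$ has non-zero degree.
Here and below, manifolds are closed, oriented and connected unless we say otherwise. Finite coverings are the basic examples of
dominant maps, and one would like to know when the existence of a dominant map forces the existence of a covering of the same kind.
For three-dimensional products the answer is the main theorem of~\cite{KN}.

\begin{thm}[Kotschick--Neofytidis]\label{t:main}
Let $N$ be a three-manifold. There is a surface $\Sigma$ such that $\Sigma\times S^1$ dominates $N$ if and only if
some finite covering of $N$ is homeomorphic to
\begin{enumerate}
\item $F\times S^1$, where $F$ is an aspherical surface, or to
\item $\#_n(S^2\times S^1)$, where $n\geq 0$ and $\#_0(S^2\times S^1)=S^3$.
\end{enumerate}
\end{thm}

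The purpose of this note is to give a simpler proof of this theorem.

The harder implication is that domination produces a covering. In~\cite{KN} one reduces to an aspherical target
in whose fundamental group the circle factor defines a non-trivial central element $z$. The Seifert fiber space theorem, completed by
Casson--Jungreis~\cite{CJ} and Gabai~\cite{Ga}, then supplies a Seifert fibration. After passing to a circle bundle and identifying $z$ with
a multiple of the fiber, one shows by a separate argument that the Euler number vanishes.

All of these steps can be bypassed. For a $\pi_1$-surjective map $f$ from $\Sigma\times S^1$ to an
aspherical three-manifold, the degree is the intersection number of the images of the two factors:
\begin{equation}\label{eq:main}
\deg(f)=f_*[\Sigma]\cdot f_*[S^1] \ .
\end{equation}
This takes a few lines to prove. If the degree is non-zero, then $z$ has infinite order in homology, so it generates a direct factor of a
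finite index subgroup of the fundamental group. Stallings's theorem of 1962 turns this splitting into a product structure.
Apart from classical results, we need only the Poincar\'e conjecture, and this is unavoidable because Theorem~\ref{t:main} implies it.
For the other implication, we write down a degree one map in place of the branched coverings built in~\cite{KN}.

The ingredients have appeared before in other settings. That central elements of the fundamental group of an aspherical space are traced out by
loops of self-maps is due to Gottlieb~\cite{Go}. Factoring a map from a product through a multiplication map is the method
of Kotschick and L\"oh~\cite{KL}. The computation behind~\eqref{eq:main} is the derivation property of the Wang homomorphism, as used for instance by
Lupton and Oprea~\cite{LO}. The closest precedent is the work of K\c{e}dra, Kotschick and Morita~\cite[Section~3]{KKM}. They show by Poincar\'e duality that
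a loop of diffeomorphisms has non-zero volume flux exactly when its orbits are non-zero in real homology, and in dimension three they go on to apply
Waldhausen's theorem on Haken manifolds with center. They also use the virtual splitting of the fundamental group, which for
circle actions goes back to Conner and Raymond~\cite{CR}. Our degree one map is the ``unilateral book rotation'' of Koda and Sakuma~\cite{KS}, for an open book
with trivial monodromy. What we add is the observation that the duality argument applies to an arbitrary dominant map from $\Sigma\times S^1$,
before anything is known about the geometry of the target, and that this removes Seifert theory from the proof of Theorem~\ref{t:main}.

Section~\ref{s:prelim} states the results that we quote. The ``only if'' part of Theorem~\ref{t:main} is proved in Section~\ref{s:ess}, and the
``if'' part in Section~\ref{s:iness}. Section~\ref{s:final} comments on the scope of the argument. No result of~\cite{KN} is used in the proof.

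\section{Prime decompositions and fibrations}\label{s:prelim}

We quote the following four theorems.
\begin{enumerate}
\item[(KM)] (Kneser, Milnor~\cite{M}.) Every three-manifold is a finite connected sum of prime ones. A prime three-manifold is $S^2\times S^1$ or is
irreducible. An irreducible one is aspherical or has finite fundamental group.
\item[(P)] (Perelman; see~\cite{MT}.) A simply connected three-manifold is homeomorphic to $S^3$.
\item[(S)] (Stallings~\cite{St}.) Let $M$ be an irreducible three-manifold and $\pi_1(M)\longrightarrow\Z$ an epimorphism whose kernel $K$ is finitely generated and not
of order two. Then $M$ fibers over $S^1$, with fiber a surface $F$ such that $\pi_1(F)=K$.
\item[(B)] (Baer; see~\cite[Theorem~8.1]{FM}.) A self-homeomorphism of an aspherical surface that induces the trivial outer automorphism of the fundamental group
is isotopic to the identity.
\end{enumerate}

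As in~\cite{KN}, the targets are divided into two classes.
\begin{defn}
A three-manifold is \emph{rationally inessential} if it is finitely covered by $\#_n(S^2\times S^1)$ for some $n\geq 0$. Otherwise it is \emph{rationally essential}.
\end{defn}
This agrees with the usual homological meaning of these words~\cite[Theorem~3]{KN}, but for us they are only abbreviations.
Directly from the definition, finite coverings of rationally essential manifolds are rationally essential. The next lemma is well known.

\begin{lem}\label{l:summand}
A rationally essential three-manifold has an aspherical prime summand.
\end{lem}
\begin{proof}
Suppose that $N$ has no such summand. Cut $N$ along the spheres of a prime decomposition, and along one non-separating sphere in each summand $S^2\times S^1$.
By (KM), the pieces are punctured three-manifolds with finite fundamental groups $Q_1,\ldots,Q_k$, and $\pi_1(N)$ is the free product of the $Q_i$ and a free group.
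Let $\bar N$ be the finite regular covering defined by the projection $\pi_1(N)\longrightarrow Q_1\times\cdots\times Q_k$.

This projection is injective on each $Q_i$. Hence the pieces of $\bar N$ are simply connected, and by (P) they are punctured three-spheres. Gluing them along a
maximal tree of the dual graph gives a single punctured three-sphere. Since $\bar N$ is orientable, each remaining gluing contributes a summand $S^2\times S^1$.
Thus $N$ is rationally inessential.
\end{proof}

\section{The essential case}\label{s:ess}

The ``only if'' part of Theorem~\ref{t:main} is the following assertion.

\begin{prop}\label{p:ess}
If a rationally essential three-manifold $N$ is dominated by $\Sigma\times S^1$, then it has a finite covering $F\times S^1$ with $F$ aspherical.
\end{prop}
\begin{proof}
Let $f\colon\Sigma\times S^1\longrightarrow N$ have non-zero degree. It lifts to the covering of $N$ corresponding to the image of $\pi_1(f)$, and this covering is compact
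because $\deg(f)\neq 0$. So we may assume that $f$ is $\pi_1$-surjective. The image $z\in\pi_1(N)$ of the circle factor is then central.

By Lemma~\ref{l:summand}, $N$ has an aspherical summand $A$. The pinch map $p\colon N\longrightarrow A$ is $\pi_1$-surjective and has degree one.
Lemma~\ref{l:degree} below, applied to $p\circ f$, gives a homomorphism $a\colon\pi_1(A)\longrightarrow\Z$ such that $\varphi=a\circ p_*$ satisfies
$\varphi(z)=\deg(f)\neq 0$. Put $K=\ker(\varphi)$. Since $z$ is central,
$$
\Gamma=\varphi^{-1}\bigl(\varphi(z)\Z\bigr)=K\times\langle z\rangle \ .
$$
This subgroup has finite index in $\pi_1(N)$. Let $M$ be the corresponding covering of $N$.

A free product of two non-trivial groups has trivial center, so $M$ is prime by (P). It is not $S^2\times S^1$, because $N$ is rationally essential, and $\Gamma$ is infinite.
By (KM), $M$ is irreducible and aspherical. In particular $K$ is torsion-free. It is also finitely generated, being a quotient of $\Gamma$.
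By (S), $M$ is the mapping torus of a homeomorphism $h$ of a surface $F$ with $\pi_1(F)=K$, and $F$ is aspherical because $M$ is.
The outer automorphism of $K$ induced by $h$ is represented by conjugation with $z^{\pm1}$, so it is trivial. By (B), $h$ is isotopic to the identity, and $M\cong F\times S^1$.
\end{proof}

It remains to prove formula~\eqref{eq:main}. We use integer coefficients, and identify $H^1(A)$ with $\operatorname{Hom}(\pi_1(A),\Z)$.

\begin{lem}\label{l:degree}
Let $A$ be an aspherical three-manifold and $f\colon\Sigma\times S^1\longrightarrow A$ a $\pi_1$-surjective map. Let $g$ be the restriction of $f$ to $\Sigma\times\{1\}$, and
$z\in\pi_1(A)$ the image of the circle factor. If $a\in H^1(A)$ is Poincar\'e dual to $g_*[\Sigma]$, then $a(z)=\deg(f)$.
\end{lem}
\begin{proof}
As $z$ is central, $(\gamma,k)\mapsto\gamma z^k$ is a homomorphism $\pi_1(A)\times\Z\longrightarrow\pi_1(A)$. As $A$ is aspherical, it is induced by a map
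$\mu\colon A\times S^1\longrightarrow A$. Maps into $A$ are determined up to homotopy by their effect on fundamental groups, so
$$
\mu\vert_{A\times\{1\}}\simeq\id_A \qquad\text{and}\qquad f\simeq\mu\circ(g\times\id_{S^1}) \ .
$$
Let $\omega\in H^3(A)$ and $t\in H^1(S^1)$ be the orientation classes. By the K\"unneth formula there is a class $\beta\in H^2(A)$ such that
$$
\mu^*\omega=\omega\times 1+\beta\times t \ , \qquad\text{while}\qquad \mu^*a=a\times 1+a(z)\,(1\times t) \ .
$$
The first equation gives $f^*\omega=g^*\beta\times t$, and therefore $\deg(f)=\langle\beta,g_*[\Sigma]\rangle$.
On the other hand, $a\cup\omega$ lies in $H^4(A)=0$, so
$$
0=\mu^*a\cup\mu^*\omega=\bigl(a\cup\beta-a(z)\,\omega\bigr)\times t \ .
$$
Hence $a\cup\beta=a(z)\,\omega$. Evaluating on $[A]$, we obtain
\[
a(z)=\langle a\cup\beta,[A]\rangle=\langle\beta,g_*[\Sigma]\rangle=\deg(f) \ . \qedhere
\]
\end{proof}

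\section{The inessential case}\label{s:iness}

Finite coverings have non-zero degree, and degrees multiply under composition. So for the ``if'' part of Theorem~\ref{t:main} we only need to dominate
$\#_n(S^2\times S^1)$ by a product. Let $\Sigma_n$ denote the surface of genus $n$.

\begin{prop}\label{p:iness}
For every $n\geq 0$ there is a map $\Sigma_n\times S^1\longrightarrow\#_n(S^2\times S^1)$ of degree one.
\end{prop}
\begin{proof}
Let $P$ be a compact disk with $n$ holes. Let $Y$ be obtained from $P\times S^1$ by collapsing the circle $\{x\}\times S^1$ to a point for each $x\in\partial P$.
The collapse turns the part lying over a collar of $\partial P$ into $\partial P\times D^2$, so
$$
Y\cong (P\times S^1)\cup(\partial P\times D^2)=\partial(P\times D^2)\cong\#_n(S^2\times S^1) \ .
$$
The last step holds because $P\times D^2$ is the boundary connected sum of $n$ copies of $S^1\times D^3$.

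Write $\Sigma_n$ as the double $P\cup P'$, and let $x'\in P'$ be the mirror image of $x\in P$. Define a map $\Sigma_n\times S^1\longrightarrow Y$ by
$$
(x,\theta)\longmapsto [x,\theta] \ , \qquad (x',\theta)\longmapsto [x,1] \ .
$$
The two formulas agree for $x\in\partial P$, so the map is continuous. Over the open subset $\operatorname{int}(P)\times(S^1\setminus\{1\})$ of $Y$ it is a homeomorphism.
With suitable orientations, its degree is therefore one.
\end{proof}

Propositions~\ref{p:ess} and~\ref{p:iness} together prove Theorem~\ref{t:main}.

\section{Final remarks}\label{s:final}

\subsection{}
Every proof of Theorem~\ref{t:main} has to use or reprove (P). A simply connected three-manifold is homotopy equivalent to $S^3$, so it is dominated by $S^2\times S^1$.
It has no non-trivial coverings, and the only simply connected manifold listed in the theorem is $S^3$.

\subsection{}
The proof of Lemma~\ref{l:degree} works, up to signs, in every dimension. Thus, if an aspherical manifold is dominated by a product $X\times S^1$, then a finite index subgroup of its
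fundamental group has $\Z$ as a direct factor. No circle bundle structure on the target is required; compare the results of Neofytidis~\cite{N} for targets that are circle bundles.

\subsection{}
The paper~\cite{KN} also contains a companion theorem on domination by non-trivial circle bundles. Its inessential case follows from the construction in
Proposition~\ref{p:iness}. Indeed, any oriented circle bundle over $\Sigma_n$ is trivial over $P$, and over $P'$ our map only involves the projection to the base. So every such bundle
maps to $\#_n(S^2\times S^1)$ with degree one. We claim no simplification of the essential case of that theorem. There the fiber has finite order in homology, and the
argument of Section~\ref{s:ess} does not apply.

\begin{thebibliography}{99}

\bibitem{CJ}
A.~Casson and D.~Jungreis, \emph{Convergence groups and Seifert fibered $3$-manifolds}, Invent. Math. \textbf{118} (1994), 441--456.

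\bibitem{CR}
P.~E.~Conner and F.~Raymond, \emph{Injective operations of the toral groups}, Topology \textbf{10} (1971), 283--296.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ga}
D.~Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. \textbf{136} (1992), 447--510.

\bibitem{Go}
D.~H.~Gottlieb, \emph{A certain subgroup of the fundamental group}, Amer. J. Math. \textbf{87} (1965), 840--856.

\bibitem{KKM}
J.~K\c{e}dra, D.~Kotschick and S.~Morita, \emph{Crossed flux homomorphisms and vanishing theorems for flux groups}, Geom. Funct. Anal. \textbf{16} (2006), 1246--1273; arXiv:math/0503230.

\bibitem{KS}
Y.~Koda and M.~Sakuma, \emph{Homotopy motions of surfaces in $3$-manifolds}, arXiv:2011.05766.

\bibitem{KL}
D.~Kotschick and C.~L\"oh, \emph{Fundamental classes not representable by products}, J. London Math. Soc. \textbf{79} (2009), 545--561.

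\bibitem{KN}
D.~Kotschick and C.~Neofytidis, \emph{On three-manifolds dominated by circle bundles}, Math. Z. \textbf{274} (2013), 21--32; arXiv:1202.6302.

\bibitem{LO}
G.~Lupton and J.~Oprea, \emph{Cohomologically symplectic spaces: toral actions and the Gottlieb group}, Trans. Amer. Math. Soc. \textbf{347} (1995), 261--288.

\bibitem{M}
J.~Milnor, \emph{A unique decomposition theorem for $3$-manifolds}, Amer. J. Math. \textbf{84} (1962), 1--7.

\bibitem{MT}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{N}
C.~Neofytidis, \emph{Fundamental groups of aspherical manifolds and maps of non-zero degree}, Groups Geom. Dyn. \textbf{12} (2018), 637--677; arXiv:1507.07778.

\bibitem{St}
J.~Stallings, \emph{On fibering certain $3$-manifolds}, in: Topology of $3$-manifolds and related topics, Prentice-Hall, 1962, 95--100.

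\end{thebibliography}

\end{document}
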